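\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Ap\'ery constants from explicit symbols]{Ap\'ery constants of four Fano threefolds from explicit Milnor symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Da Silva's theorem that the Ap\'ery constants of $V_{12}$, $V_{16}$, $V_{18}$ and $R_1$ are values of higher normal functions. In each case the motivic class is one explicit symbol, and no involution is needed.
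\end{abstract}

\maketitle

\section{Introduction}

The quantum differential equation of a Fano variety gives a linear recurrence, and the ratio of two of its solutions often tends to a multiple of an $L$-value. Golyshev \cite{Go09} computed these limits for the Mukai threefolds. Da Silva \cite{dS} gave a motivic interpretation for the rank one threefolds $V_{12},V_{16},V_{18}$ and for the threefold $R_1$ of rank $4$ and degree $24$: the limit is a value of a higher normal function on the mirror Landau-Ginzburg model. Our purpose is to prove this more simply.

The proof in \cite{dS} follows the treatment of $R_1$ by Bloch, Kerr and Vanhove \cite{BKV}. It extends the toric symbol $\{x,y,z\}$ by a theorem of Doran and Kerr \cite{DK}. The resulting class is singular along the very fiber where one wants to evaluate it, so it is moved by an algebraic correspondence lying over an involution of the base. One must then find the effect of the correspondence on the holomorphic form, using the degree of the Hodge bundle and a machine computation of residues. Kerr \cite{Ke17} develops the method in any dimension. Golyshev, Kerr and Sasaki \cite{GKS} treat all five Mukai threefolds, by way of a general theorem on the inhomogeneous equations of admissible normal functions; see also \cite[\S10]{Ke20} for a purely Hodge-theoretic version.

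Here we write down a symbol whose singularities are in the right place from the start, and we check this with valuations. The required branch of the normal function then comes from linear algebra. We use no correspondence, no toric compactification and no Hodge theory of singular fibers, and every computation can be done by hand.

The Landau-Ginzburg models are the pencils $1-t\phi=0$, with Picard-Fuchs operators
\begin{equation}\label{PF}
L=D^3-t(2D+1)(\lambda D^2+\lambda D+\mu)+Mt^2(D+1)^3,\qquad D=t\tfrac{d}{dt},
\end{equation}
given by the following table.
\[
\begin{array}{c|c|c}
 & xyz\,\phi & (\lambda,\mu,M)\\ \hline
V_{12} & (1+x+z)(1+x+y+z)(1+z)(y+z) & (17,5,1)\\
V_{16} & (1+x+y+z)(1+x)(1+y)(1+z) & (12,4,16)\\
V_{18} & (x+y+z)(x+y+z+xy+xz+yz+xyz) & (9,3,-27)\\
R_1 & (1+x+y+z)(xy+xz+yz+xyz) & (10,4,64)
\end{array}
\]
Let $\mathcal X$ be any smooth projective model of $F=\Qb(x,y,z)$ on which $t=1/\phi$ defines a morphism $\pi:\mathcal X\to\mathbb P^1$. Put $X_t=\pi^{-1}(t)$ and $\mathcal X_\circ=\mathcal X\setminus X_\infty$. The usual residue form $\omega_t$ on $X_t$ is determined by
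\begin{equation}\label{omega}
\Omega:=\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}=(2\pi i)^2\,\frac{dt}{t}\wedge\omega_t .
\end{equation}

We start from the same description of these families as \cite{dS}; see \cite{BP,CCGGK,Go07,Ve}. Over a dense Zariski open set $S\subset\mathbb A^1$, which we take to avoid the singular points of $L$, the map $\pi$ is smooth and its fibers are birational to $K3$ surfaces with holomorphic form $\omega_t$. The transcendental part $\V$ of $R^2\pi_*\Q|_S$ is an orthogonal direct summand of rank three, and $\omega$ is a section of $\V\otimes\mathcal O_S$. To say that $L$ is the Picard-Fuchs operator means that $u\mapsto\langle u,\omega\rangle$ identifies $\V_\C$ with the sheaf of solutions of $L$. The invariant vanishing cycle at $t=0$ gives a rational class $\gamma$ with period $A(t)=\sum a_nt^n$, where $a_n$ is the constant term of $\phi^n$.

\begin{definition}
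The sequence $a_n$ solves the recurrence
\begin{equation}\label{rec}
(n+1)^3u_{n+1}=(2n+1)(\lambda n^2+\lambda n+\mu)u_n-Mn^3u_{n-1}\qquad(n\ge1)
\end{equation}
with $a_0=1$, $a_1=\mu$. Let $b_n$ be the solution with $b_0=0$, $b_1=1$. The \emph{Ap\'ery constant} is $\alpha=\lim b_n/a_n$.
\end{definition}

The four constants are $\frac16\zeta(3)$, $\frac7{32}\zeta(3)$, $\frac13L(\chi_{-3},3)$ and $\frac7{24}\zeta(3)$; see \cite{Go09,Sh}. We do not use these values, and we will prove that the limit exists.

A class $\Xi\in H^3_{\mathcal M}(\mathcal X_\circ,\Q(3))$ restricts to a class $\Xi_t$ on every fiber with $t\neq\infty$. For $t\in S$ it has an Abel-Jacobi invariant in $H^2(X_t,\C/\Q(3))$. The local holomorphic lifts $\mathcal R_t\in H^2(X_t,\C)$ of this invariant give the branches of the \emph{higher normal function}
\begin{equation}\label{HNF}
\mathcal N(t)=\langle\mathcal R_t,\varepsilon\,\omega_t\rangle .
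\end{equation}
Here $\varepsilon=\sqrt{-3}$ for $V_{18}$ and $\varepsilon=1$ otherwise. The same factor $\sqrt{-3}$ occurs in \cite{dS}, and we return to it in Section \ref{final}.

\begin{theorem}[Da Silva]\label{main}
For each of $V_{12},V_{16},V_{18},R_1$ there is a class $\Xi\in H^3_{\mathcal M}(\mathcal X_\circ,\Q(3))$ whose higher normal function has a branch that extends holomorphically to $|t|<\frac18$, where
\[
\mathcal N(t)=\sum_{n\ge0}(\alpha a_n-b_n)t^n .
\]
In particular, the Ap\'ery constant equals $\mathcal N(0)$.
\end{theorem}

\begin{example}
For $V_{16}$, the class $\Xi$ extends a rational multiple of
\[
\Big\{\frac{x-y}{x+y},\ \frac{1+x}{1+y},\ \frac{1+z}{1+x+y+z}\Big\}.
\]
\end{example}

\begin{remark}
All Milnor $K$-groups and higher Chow groups are tensored with $\Q$. Thus a symbol vanishes if it has a root of unity as an entry, or two equal entries. The letter $\zeta$ without an argument stands for any root of unity.
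\end{remark}

\section{Construction of the motivic classes}

Put $s=x+y$. For $V_{12}$, interchange $x$ and $z$; this only changes the sign of $\Omega$. In all four cases we then have
\[
\phi=r\,\frac{(z+p)(z+q)}{z},
\]
where $p,q,r$ and $\delta:=r(p-q)$ are the following functions of $x,y$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
 & r & p & q & \delta\\ \hline
V_{12} & \frac{(1+x)s}{xy} & 1+x & 1+s & -\frac{(1+x)s}{x}\\
V_{16} & \frac{(1+x)(1+y)}{xy} & 1+s & 1 & \frac{(1+x)(1+y)s}{xy}\\
V_{18} & \frac{(1+x)(1+y)}{xy} & s & \frac{s+xy}{(1+x)(1+y)} & s-1+\frac{s^2}{xy}\\
R_1 & \frac{s+xy}{xy} & 1+s & \frac{xy}{s+xy} & \frac{(1+x)(1+y)s}{xy}
\end{array}
\]
Define
\[
h=\frac{z+q}{z+p},\qquad \psi=\frac{rq}{\delta^2}.
\]
Since $1-h=\frac{p-q}{z+p}$ and $1-\frac pq h=\frac{(q-p)z}{q(z+p)}$, we obtain
\begin{equation}\label{key}
t=\psi\,\Big(1-\frac1h\Big)\Big(1-\frac pq\,h\Big),
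\qquad\qquad z\,\partial_z\log h=\delta\,t .
\end{equation}
Our symbol will be $\{f,g,h\}$, for functions $f,g$ of $x,y$ in terms of which $\psi$ and $p/q$ factor in a special way.

\begin{definition}
Given algebraically independent $f,g\in F$, let $\Gamma_0\subset F^*$ be the group generated by $f$, the roots of unity, and the elements $1-\zeta f$. Let $\Gamma$ be the group generated by $\Gamma_0$, $g$, and the elements $g-u$ with $u\in\Gamma_0$.
\end{definition}

These groups are chosen so that
\begin{equation}\label{St}
\{f,u\}=0\quad(u\in\Gamma_0),\qquad\qquad\{f,g,u\}=0\quad(u\in\Gamma).
\end{equation}
Indeed, the Steinberg relation gives $\{f,1-\zeta f\}=\{\zeta f,1-\zeta f\}=0$, which proves the first identity. For $u\in\Gamma_0$ it then gives $\{f,g,g-u\}=\{f,g/u,1-g/u\}=0$, which proves the second.

\begin{lemma}\label{coords}
In each case there are algebraically independent $f,g\in\Qb(x,y)$ such that:
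\begin{enumerate}
\item[(i)] $\dlog f\wedge\dlog g=\frac{c}{\delta}\,\dlog x\wedge\dlog y$ for a constant $c$ with $\varepsilon c\in\Q^*$;
\item[(ii)] $p/q\in\Gamma$ and $\psi\in\Q^*\cdot\Gamma$;
\item[(iii)] $\psi$ is a Laurent polynomial in $f,g$, and the origin is interior to its Newton polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence will follow from (i). Each $f$ below depends only on $x/y$, so that
\[
c=\delta\cdot(x\partial_x\log f)\cdot\big((x\partial_x+y\partial_y)\log g\big).
\]

\emph{The case $V_{12}$.} Take $f=s/y$ and $g=(1+x)/y$. Then $c=\delta\cdot\frac xs\cdot\frac{-1}{1+x}=1$. From $x/y=f-1$ and $1/y=g-(f-1)$ we get
\[
\frac pq=\frac{g}{g+1},\qquad
\psi=\frac{x(1+s)}{y(1+x)s}=\frac{(f-1)(g+1)\big(g-(f-1)\big)}{fg}.
\]
The Newton polygon has vertices $(-1,-1),(1,-1),(1,0),(0,1),(-1,1)$.

\emph{The cases $V_{16}$ and $R_1$.} Take $f=(x-y)/s$ and $g=(1+x)/(1+y)$. Then
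\[
c=\delta\cdot\frac{2xy}{(x-y)s}\cdot\frac{x-y}{(1+x)(1+y)}=2 .
\]
The function $e=x/y=(1+f)/(1-f)$ lies in $\Gamma_0$. We have $g-1=\frac{x-y}{1+y}$ and
\[
\frac{g-e}{g-1}=-\frac1y,\qquad
\frac{g-e^{-1}}{g-1}=\frac{1+s}{x},\qquad
\frac{g-e^2}{g-1}=-\frac{s+xy}{y^2}.
\]
Hence $\Gamma$ contains $y$, $x=ey$, $1+s$ and $s+xy$, and so it contains $p/q$ in both cases. Put $\ell=(1-f)(e-g)=1+f-g+fg\in\Gamma$. Then $s=2(g-1)/\ell$, $1+y=2f/\ell$ and $xy=s^2(1-f^2)/4$. This gives $1/\delta=(1-f^2)(g-1)\ell/(8f^2g)$, and therefore
\[
\psi_{V_{16}}=\frac1{s\delta}=\frac{(1-f^2)\,\ell^2}{16f^2g},\qquad
\psi_{R_1}=\frac1{\delta^2}=\frac{(1-f^2)^2(g-1)^2\ell^2}{64f^4g^2}.
\]
The Newton polygons are $[-2,2]\times[-1,1]$ and $[-4,2]\times[-2,2]$.

\emph{The case $V_{18}$.} Let $\rho=\frac{-1+\sqrt{-3}}2$, and take $f=\frac{x-\rho y}{\rho x-y}$ and $g=\delta/s$. The functions
\[
\frac xs=\frac{\rho f-\rho^2}{1-f},\qquad
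\frac ys=\frac{\rho^2f-\rho}{1-f},\qquad
m:=\frac{xy}{s^2}=\frac{1+f+f^2}{(1-f)^2}
\]
lie in $\Gamma_0$. Since $g-1=\frac{1-m}{ms}$ is homogeneous of degree $-1$,
\[
c=sg\cdot\frac{\sqrt{-3}\,m}{1-m}\cdot\frac{1-g}{g}=-\sqrt{-3}.
\]
The same formula for $g-1$ shows that
\[
1+x=\frac{g+x^2/(sy)}{g-1},\qquad
1+y=\frac{g+y^2/(sx)}{g-1},\qquad
\frac{s+xy}{s}=\frac{g-m}{g-1}.
\]
These three functions lie in $\Gamma$, hence so does $p/q$. Finally, as $1-m=-3f/(1-f)^2$,
\[
\psi=\frac{m^2(g-1)^2(g-m)}{(1-m)^3g^2}
=-\frac{(1+f+f^2)^2(g-1)^2\cdot(1-f)^2(g-m)}{27f^3g^2}.
\]
Here $(1-f)^2(g-m)=(1-f)^2g-(1+f+f^2)$, so the Newton polygon is $[-3,3]\times[-2,1]$.
\end{proof}

Set $\xi=\{f,g,h\}\in K_3^M(F)$. By \eqref{key} and Lemma \ref{coords}(i),
\begin{equation}\label{dlog}
\dlog\xi:=\dlog f\wedge\dlog g\wedge\dlog h=c\,t\,\Omega .
\end{equation}
The next argument is a valuative form of the idea of temperedness \cite{RV,DK}, applied to $1/\phi$ instead of $\phi$.

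\begin{proposition}\label{extend}
The symbol $\xi$ extends to a class in $H^3_{\mathcal M}(\mathcal X_\circ,\Q(3))$.
\end{proposition}

\begin{proof}
Let $v$ be the valuation of a prime divisor of $\mathcal X$ at which the tame symbol $\partial_v\xi$ is nonzero. We claim that $v(t)<0$.

The map $\partial_v$ kills every symbol that has an entry congruent to $1$ at $v$. So whenever $\xi$ is equal to a symbol with $u$ as an entry, we have
\begin{equation}\label{nocancel}
v(1-u)=\min(0,v(u)).
\end{equation}
By \eqref{St} and Lemma \ref{coords}(ii),
\[
\xi=\{\zeta f,g,h\}=\{f,g/u_0,h\}=\{f,g,hp/q\}\qquad(u_0\in\Gamma_0).
\]
Thus \eqref{nocancel} holds for $u=\zeta f$, $g/u_0$, $h$ and $hp/q$.

Let $w$ be the (possibly trivial) valuation on $\Qb(f,g)$ defined by
\[
w\Big(\sum c_{ij}f^ig^j\Big)=\min\{\,i\,v(f)+j\,v(g):c_{ij}\neq0\,\}.
\]
It too satisfies \eqref{nocancel} for $u=\zeta f$ and $u=g/u_0$. Hence $v$ and $w$ agree on $\Gamma_0$, and then on $\Gamma$. Now \eqref{key} gives
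\[
v(t)=w(\psi)+\min\big(0,-v(h)\big)+\min\big(0,v(h)+w(p/q)\big).
\]
If $(v(f),v(g))\ne(0,0)$, then $v(t)\le w(\psi)<0$ by Lemma \ref{coords}(iii). Otherwise $w=0$, and $v(h)\neq0$ because $\partial_v$ kills a symbol of units. In that case $v(t)=-|v(h)|<0$. This proves the claim, so $\xi$ has no tame symbol along any divisor of $\mathcal X_\circ$.

It remains to apply the coniveau spectral sequence for $H^3_{\mathcal M}(\mathcal X_\circ,\Q(3))=CH^3(\mathcal X_\circ,3)$ \cite{Bl}. An element of $CH^3(F,3)=K_3^M(F)$ \cite{To} extends if it is killed by the differentials $d_1,d_2,d_3$. The target of $d_j$ is a subquotient of $\bigoplus_P CH^{3-j}(\Qb(P),2)$, where $P$ runs over the points of codimension $j$. The map $d_1$ is the tame symbol. The other two vanish, because $CH^1(k,2)=CH^0(k,2)=0$ for every field $k$.
\end{proof}

\section{The higher normal function}

Expanding \eqref{PF}, we have
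\begin{equation}\label{lead}
L=\sigma D^3+\tfrac32(D\sigma)D^2+\cdots,\qquad \sigma=1-2\lambda t+Mt^2 .
\end{equation}
The finite singular points are regular. The exponents are $0,0,0$ at $t=0$, and $0,\frac12,1$ at each of the two simple roots of $\sigma$. By the recurrence, the solutions holomorphic at $0$ are the multiples of $A$. Let $U$ be the disc $|t|<\frac18$.

We first treat the recurrence, using the telescoping identity familiar from Ap\'ery's proof \cite{vdP}.

\begin{lemma}\label{growth}
The limit $\alpha$ exists, and $W(t)=\sum(\alpha a_n-b_n)t^n$ is a holomorphic solution of $LW=-t$ on $U$. Moreover $H^0(U\cap S,\V)=0$.
\end{lemma}

\begin{proof}
We show that $a_n\ge9a_{n-1}>0$ for $n\ge3$. The pairs $(a_2,a_3)$ are $(73,1445)$, $(40,544)$, $(27,309)$ and $(28,256)$, which settles $n=3$. In all cases $\lambda\ge9$, $\mu\ge3$ and $2\lambda-|M|/9\ge12$. So if the assertion holds for some $n\geq 3$, then \eqref{rec} gives
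\[
(n+1)^3\,\frac{a_{n+1}}{a_n}\ge12n^3+27n^2+15n+3\ge9(n+1)^3 .
\]

Next, \eqref{rec} gives $(j+1)^3(a_jb_{j+1}-a_{j+1}b_j)=M^j$ by induction on $j$. Since $|M|\le64<81$, the sequence $b_n/a_n$ converges, and for $n\ge2$
\[
|\alpha a_n-b_n|\le a_n\sum_{j\ge n}\frac{64^j}{a_ja_{j+1}}
\le\frac{64^n}{a_n}\sum_{j\ge0}\Big(\frac{64}{81}\Big)^j=O\big((64/9)^n\big).
\]
As $64/9<8<9$, the series $W$ converges on all of $U$ and the series $A$ does not. The equation $LW=-t$ restates \eqref{rec} and the initial conditions.

A section of $\V$ over $U\cap S$ gives a single-valued solution of $L$ there. All exponents are nonnegative, so this solution extends holomorphically to $U$. It is then a multiple of $A$, and must be zero.
\end{proof}

We need one standard property of the Abel-Jacobi map. Suppose that $\Xi$ extends $\xi$ and that $\dlog\xi=\frac{dt}t\wedge\eta_t$. Then holomorphic lifts $\mathcal R_t$ exist locally on $S$, they are unique up to sections of $R^2\pi_*\Q(3)$, and
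\begin{equation}\label{AJ}
\nabla_D\mathcal R_t=\pm[\eta_t],
\end{equation}
with a sign depending only on conventions. This expresses the identity $dR_\Xi=\dlog\xi-(2\pi i)^3T_\Xi$ for the regulator current, in which $T_\Xi$ is a rational chain; see \cite[\S5]{KLM} and \cite[\S4]{DK}. The following computation with the Yukawa coupling is that of \cite[\S4]{DK} and \cite{dS}. We give it in full.

\begin{proposition}\label{inhom}
If $\Xi$ extends $\xi$, then there is a $k\in\Q^*$ such that every branch of $\mathcal N$ satisfies $L\mathcal N=kt$.
\end{proposition}

\begin{proof}
Write a prime for $\nabla_D$, and put $Y=(2\pi i)^2\langle\omega,\omega''\rangle$. By \eqref{omega}, \eqref{dlog} and \eqref{AJ}, we have $\mathcal R'=\pm(2\pi i)^2c\,t\,\omega$. Also $\langle\omega,\omega\rangle=0$ by type, and hence $\langle\omega,\omega'\rangle=0$. It follows that
\[
D^j\langle\mathcal R,\omega\rangle=\langle\mathcal R,\omega^{(j)}\rangle\quad(j\le2),\qquad
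D^3\langle\mathcal R,\omega\rangle=\langle\mathcal R,\omega'''\rangle\pm c\,t\,Y .
\]
Since $L\omega=0$, we get $L\mathcal N=\pm\varepsilon c\,\sigma Y\,t$. It suffices to show that $\sigma Y\in\Q^*$.

Differentiating $\langle\omega,\omega'\rangle=0$ twice gives $\langle\omega,\omega'''\rangle=-3\langle\omega',\omega''\rangle$, so that $D\langle\omega,\omega''\rangle=\frac23\langle\omega,\omega'''\rangle$. By \eqref{lead}, the equation $\langle\omega,L\omega\rangle=0$ now reads $D(\sigma Y)=0$. Thus $\sigma Y$ is a constant, equal to $\lim_{t\to0}Y$.

The monodromy at $0$ is unipotent, and its invariants are spanned by $\gamma$. If $N$ is its logarithm, we can therefore choose a rational basis $\gamma_2$, $\gamma_1=N\gamma_2$, $\gamma_0=N^2\gamma_2=\gamma$ of $\V$. With $\tau=\frac{\log t}{2\pi i}$, the periods $y_j=\langle\gamma_j,\omega\rangle$ have the form
\[
y_0=A,\qquad y_1=A\tau+A_1,\qquad y_2=\tfrac12A\tau^2+A_1\tau+A_2,
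\]
where $A_1,A_2$ are holomorphic at $0$. Let $(G_{jl})\in GL_3(\Q)$ be the inverse of the Gram matrix of this basis. As $t\to0$ along a ray,
\[
Y=(2\pi i)^2\sum_{j,l}G_{jl}\,y_j\,D^2y_l=G_{02}\,y_0+G_{12}\,y_1+G_{22}\,y_2+o(1).
\]
Since $Y$ is bounded, $G_{22}=G_{12}=0$. Hence $\sigma Y=G_{02}$, and this is nonzero because $(G_{jl})$ is invertible.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Take the class given by Proposition \ref{extend} and multiply it by the rational number $-1/k$. We obtain a class $\Xi$ with $L\mathcal N=-t=LW$. For each local lift $\mathcal R$ on $U\cap S$, there is then a unique local section $u$ of $\V_\C$ with
\[
\langle\mathcal R,\varepsilon\omega\rangle-W=\langle u,\varepsilon\omega\rangle .
\]
Changing the lift changes $u$ by a section of $\V\otimes\Q(3)$. Since $W$ is single-valued, the classes of these sections glue to an element of
\[
H^0\big(U\cap S,\ \V\otimes_\Q\C/\Q(3)\big)=H^0(U\cap S,\V)\otimes_\Q\C/\Q(3).
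\]
The equality follows on choosing a $\Q$-basis of $\C/\Q(3)$. The group on the right is zero by Lemma \ref{growth}. So $u$ is a section of $\V\otimes\Q(3)$, and $\mathcal R-u$ is again a lift. For this lift $\mathcal N=W$, and $\mathcal N(0)=\alpha a_0-b_0=\alpha$. \hfill$\square$

\section{Concluding remarks}\label{final}

The factor $\sqrt{-3}$ for $V_{18}$ comes from the cube roots of unity in $f$, and it cannot be dropped from the identity $\mathcal N=W$. Suppose that $W$ were also a branch of $\langle\mathcal R,\omega\rangle$ for some other class. The variation of $W$ along any loop would then be the period of an element of $\V(3)\cap\sqrt{-3}\,\V(3)=0$. So $W$ would be a single-valued solution of the Fuchsian operator $(D-1)L$, hence a rational function. It could have no finite pole, as the exponents of $L$ are nonnegative. But $L$ raises the degree of a nonzero polynomial by two, which is incompatible with $LW=-t$.

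Finally, \eqref{key} explains why no involution is needed. The toric symbol $\{x,y,z\}$ is regular away from $X_0$ because $\phi$ factors suitably in the coordinates $x,y,z$. To get a class regular away from $X_\infty$, it is enough that $1/\phi$ factors suitably in some other coordinates $f,g,h$. The two expressions need not resemble each other, so we never have to compare two different fibers.

\end{document}
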